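\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Aloc}[1]{A_{#1,\mathrm{loc}}}
\newcommand{\Minf}{M^{\infty}}
\newcommand{\Mz}{M^{0}}
\newcommand{\ann}{\mathcal{A}^{\circ}}

\title[The two-layer Muckenhoupt theorem]
{A short proof of the two-layer Muckenhoupt theorem on hyperbolic spaces}
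\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25; Secondary 43A85}
\keywords{Hardy--Littlewood maximal operator, two-layer weights,
hyperbolic space, testing condition}

\begin{document}

\begin{abstract}
Rana recently characterised the weights $w$ on $\Hn$ for which the centred
maximal operator is bounded on $L^p(w)$, $1<p<\infty$. We give a short proof
of his theorem in full, including the testing and two-set conditions, the
sharp norm estimate and openness. The main point is that the testing
condition, read on concentric balls, gives two numerical recursions from
which the exponential gain follows at once. No directional operators or
semigroup inequalities are needed.
\end{abstract}

\maketitle

\section{Introduction}

Muckenhoupt's theorem \cite{Muc72} identifies the $A_p$ weights as those for
which the Euclidean maximal operator is bounded on $L^p(w)$. On the real
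hyperbolic space $\Hn$, unweighted bounds are due to Clerc and Stein
\cite{CS74} and to Str\"omberg \cite{Str81}, but the $A_p$ condition no
longer describes the weighted ones. This was shown by Antezana and Ombrosi
\cite{AO25}, following work of Ombrosi and Rivera-R\'ios on trees
\cite{ORR22}. Both papers give sufficient conditions involving pairs of sets;
see \cite{GRS25} for harmonic $NA$ groups.

A characterisation was found by Yang, Yuan and Zhang \cite{YYZ26} on rooted
$k$-ary trees, and then by Rana \cite[Theorem~A]{Ran26} on $\Hn$. In both
proofs, necessity is obtained from the decay of two families of directional
averaging operators. On a tree these families are semigroups. On $\Hn$ they
are not, and much of the work in \cite{Ran26} goes into compensating for
this. The purpose of this note is to prove Rana's theorem without them. We do
not treat his further results on the weak type, radial weights and $p\le1$.

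Let $n\ge2$ and $h:=n-1$ (this is $2\rho$ in \cite{Ran26}). Denote by $d$ and
$\mu$ the distance and volume of $\Hn$, fix a base point $o$, and write
$|x|:=d(o,x)$, $|E|:=\mu(E)$ and $B_x:=B(x,1)$. Throughout, $1<p<\infty$, $w$
is a weight, that is, a positive locally integrable function,
$\sigma:=w^{-1/(p-1)}$ and $w(E):=\int_Ew\,d\mu$. For $r>0$ and $\ell\in\N$
put
\[
 A_rf(x):=\frac1{|B(x,r)|}\int_{B(x,r)}|f|\,d\mu,\qquad
 \ann_\ell f(x):=\frac1{|B(x,\ell)|}\int_{\ell-1<d(x,\cdot)\le\ell}|f|\,d\mu,
\]
and let $M:=\sup_{r>0}A_r$, $\Mz:=\sup_{0<r\le2}A_r$ and
$\Minf:=\sup_{r>2}A_r$. We write $w\in\Aloc p$ if
$w(B)\sigma(B)^{p-1}\le C|B|^p$ for all balls $B$ of radius at most $1$.

\subsection{Shadow slices}
Fix $s_0\ge6$. For $z\in\Hn$ and $m\in\Zp:=\N\cup\{0\}$, Rana's \emph{shadow
slice} is
\[
 \Omega_z(m):=\{y\in\Hn:\ m-1\le|y|-|z|\le m+1,\ \ d(z,y)\le m+s_0\}.
\]
It plays the part of the $m$th generation of descendants of a vertex in a
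tree.

\begin{definition}[\cite{Ran26}]
For $\eps>0$, the class $\Ab_{p,\eps}$ consists of the weights with
\[
 [w]_{\Ab_{p,\eps}}:=\sup_{z\in\Hn}\ \sup_{j,m\in\Zp}
 e^{-h(p-\eps)(j+m)}\,w(\Omega_z(j))\,\sigma(\Omega_z(m))^{p-1}<\infty .
\]
The \emph{two-layer class} is $\Ab_p:=\bigcup_{\eps>0}\Ab_{p,\eps}$.
\end{definition}

\subsection{Main result}
\begin{maintheorem}[Rana]\label{thmA}
For $1<p<\infty$ and a weight $w$ on $\Hn$, the following conditions are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $M$ is bounded on $L^p(w)$.
\item $w\in\Aloc p\cap\Ab_p$.
\item $w\in\Aloc p$, and
 $\|\ann_\ell f\|_{L^p(w)}\le Ce^{-\eps\ell}\|f\|_{L^p(w)}$ for some
 $C,\eps>0$ and all $f$ and $\ell\in\N$.
\item $\|M(\sigma\chi_B)\|_{L^p(w)}^p\le C\sigma(B)$ for some $C$ and all
 balls $B$.
\item $w\in\Aloc p$, and for some $C>0$ and $\beta\in(0,1)$, all measurable
 $E,F$ and all $r\ge1$,
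 \begin{equation}\label{eq:twoset}
  \int_FA_r(\chi_E)\,w\,d\mu\le Ce^{h(\beta-1)r}\,w(E)^{1/p}\,w(F)^{1-1/p}.
 \end{equation}
\end{enumerate}
When they hold, there is $\eta_0>0$ such that $M$ is bounded on $L^q(w)$ for
every $q\in[p-\eta_0,\infty)$.

The operator $\Minf$ is bounded on $L^p(w)$ exactly when $w\in\Ab_p$. For
$0<\eps\le p/2$,
\begin{equation}\label{eq:quant}
 \|\Minf f\|_{L^p(w)}\le C(n,p)\,\eps^{-2}\,[w]_{\Ab_{p,\eps}}^{1/p}\,
 \|f\|_{L^p(w)},
\end{equation}
and for no such $\eps$ can the exponent $1/p$ be lowered.
\end{maintheorem}

We follow the convention of \cite{Ran26} for Sawyer's testing condition (iv),
cf.\ \cite{Saw82}: if $\sigma(B)=\infty$, the inequality is required for
$\sigma_N:=\min\{\sigma,N\}$ in place of $\sigma$, uniformly in $N$.

\subsection{Ideas of the proof and new ingredients}
Instead of estimating $w$ and $\sigma$ on slices, we prove the
\emph{two-ball condition}: for some $C,\eps>0$,
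\begin{equation}\label{eq:twoball}
 w(B(z,j))\,\sigma(B(z,m))^{p-1}\le Ce^{h(p-\eps)(j+m)},
 \qquad z\in\Hn,\quad j,m\in\N .
\end{equation}
Since $\Omega_z(i)\subset B(z,i+\lceil s_0\rceil+1)$, it implies
$w\in\Ab_{p,\eps}$. The Euclidean $A_p$ condition is written in a two-ball
form in \cite[Remark~1.2]{YYZ26}, as motivation for the two-layer class.

Fix $z$ and put $u_k:=e^{-hpk}w(B(z,k))$ and
$v_k:=e^{hpk}\sigma(B(z,k))^{1-p}$. We show that testing gives
\[
 \sum_{k\ge j}u_k\lesssim u_j,\qquad \sum_{k\le m}v_k\lesssim v_m,\qquad
 u_1\lesssim v_1 .
\]
Thus $u_j$ decays and $v_m$ grows geometrically, which is
\eqref{eq:twoball}. The centre never moves, so there are no enlarged slices
to control. This argument (Proposition~\ref{prop:nec}) replaces the change of
width, the semigroup inequality and the two bootstrap arguments of
\cite[\S\S3--5]{Ran26}.

It has the following antecedents. The test functions, and the summation over
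disjoint layers, are those of \cite[Lemmas~5.4 and~5.5]{Ran26}, which in turn
follow \cite{YYZ26}. There the second computation gives only polynomial
decay, which is then improved by the semigroup inequality. What is new here
is that on concentric balls each computation closes into a recursion. Passing
from such a recursion to geometric decay is the classical hole-filling
argument, used for radial weights in \cite[Lemma~7.2]{Ran26}. The inequality
for $(u_k)$ is a discrete form of the $B_p$ condition of Ari\~no and
Muckenhoupt \cite{AM90}.

For sufficiency we keep the idea, from \cite{YYZ26,Ran26}, of splitting a
pair of points at the place where their geodesics from $o$ separate. We
integrate over the splitting point, so that a single family of slices and one
bilinear estimate suffice. As in \cite{CS74,Str81}, $\Minf$ is dominated by
an operator with a radial kernel.

Finally, one short argument derives \eqref{eq:twoball} from (v) with an
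exponent $q<p$. It yields both openness and the implication
(v)$\Rightarrow$(i), which \cite{Ran26} quotes from \cite{AO25}. The only
result on weights that we quote is the classical $A_p$ theory of doubling
spaces, which is needed only at small scales.

\subsection{Organization}
Section~\ref{sec:prelim} contains standard facts. Section~\ref{sec:slices}
proves that the two-layer condition is sufficient. Section~\ref{sec:proof}
proves that it is necessary and completes the proof of Theorem~\ref{thmA}.
Section~\ref{sec:remarks} records two by-products.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Balls are open, $p':=p/(p-1)$, and $[x,y]$ is the geodesic segment from $x$
to $y$. The unit speed parametrisation of $[o,x]$ is $\gamma_x$, and
$(x|y):=\frac12(|x|+|y|-d(x,y))\in[0,\min\{|x|,|y|\}]$ is the Gromov product.
The constants implicit in $\lesssim$ and $\simeq$ depend only on $n$, $p$ and
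$s_0$. The exceptions are Lemma~\ref{lem:local} and
Sections~\ref{subsec:twoset} and~\ref{subsec:end}, where they may also depend
on the other exponents and on the constants in the hypotheses on $w$.

\subsection{Averages over balls and annuli}
The volume of $B(x,r)$ does not depend on $x$, and
\begin{equation}\label{eq:vol}
 |B(x,r)|\simeq r^n\quad(0<r\le1),\qquad |B(x,r)|\simeq e^{hr}\quad(r\ge1).
\end{equation}
Comparing with $A_{r+2}f(x)$, we get
\begin{equation}\label{eq:lower}
 \int_{B(x,r)}|f|\,d\mu\lesssim e^{hr}\,\Minf f(x),\qquad r>0 .
\end{equation}
Splitting a ball into annuli of width $1$, we get
\begin{equation}\label{eq:annuli}
 \ann_\ell f\le A_\ell f,\qquad \Minf f\lesssim\sum_{\ell\ge1}\ann_\ell f .
\end{equation}
We shall also use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
 |E|^p\le w(E)\,\sigma(E)^{p-1}.
\end{equation}

\subsection{Hyperbolic distance estimates}
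Part (b) of the next lemma is the usual thinness of triangles
\cite[III.H.1]{BH99}.

\begin{lemma}\label{lem:geom}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item If $k\in\N$ and $d(z,x)\ge k$, then the shell
 $B(z,k)\setminus B(z,k-1)$ contains a ball of radius $\frac12$ all of whose
 points $y$ satisfy $d(x,y)<d(z,x)-k+1$.
\item If $t=(x|y)$, then $d(\gamma_x(t),\gamma_y(t))\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Centre the ball at the point of $[z,x]$ at distance $k-\frac12$ from $z$.

(b) We may assume $t>0$. If $\phi$ is the angle at $o$ between $\gamma_x$ and
$\gamma_y$, the law of cosines reads
$\cosh d(x,y)=\cosh(|x|-|y|)+2\sinh|x|\sinh|y|\sin^2(\phi/2)$. Hence
\[
 \sin^2\frac\phi2=\frac{\sinh(|x|-t)\,\sinh(|y|-t)}{\sinh|x|\,\sinh|y|}
 \le e^{-2t}.
\]
The same law now gives
$\cosh d(\gamma_x(t),\gamma_y(t))=1+2\sinh^2t\,\sin^2(\phi/2)\le\frac32
<\cosh1$.
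\end{proof}

\subsection{Local Muckenhoupt weights}
We quote the following classical result; see
\cite[Theorems~1.2 and~1.3]{HPR12}. Let $Y$ be a doubling metric measure
space in which Lebesgue's differentiation theorem holds, and let
$w\in A_p(Y)$. Then the maximal operator $M_Y$ of $Y$ is bounded on
$L^p(Y,w)$, and $w\in A_{q_0}(Y)$ for some $q_0\in(1,p)$. The norm of $M_Y$,
the exponent $q_0$ and the $A_{q_0}$ constant are controlled by $p$, the
doubling constant and an upper bound for the $A_p$ constant. Its local
version is well known, and we include the reduction for completeness.

\begin{lemma}\label{lem:local}
If $w\in\Aloc p$, then $\Mz$ is bounded on $L^p(w)$, and there is
$q_0\in(1,p)$ such that $w\in\Aloc q$ for all $q\ge q_0$.
\end{lemma}

\begin{proof}
Let $Y:=B(z,3)$. For $x\in Y$ and $r\le6$, the set $B(x,r)\cap Y$ contains a
ball of radius $r/2$ centred on $[x,z]$, so $Y$ is doubling, uniformly in
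$z$. If $d(y,y')\le\frac12$, then $D:=B(y',\frac12)\subset B_y\cap B_{y'}$,
and the hypothesis and \eqref{eq:holder} give
\[
 w(B_y)\lesssim\sigma(B_y)^{1-p}\le\sigma(D)^{1-p}\lesssim w(D)\le w(B_{y'}).
\]
Iterating, $\sigma(B_y)^{1-p}\simeq w(B_y)\simeq w(B_z)$ for $y\in Y$. Since
boundedly many such balls $B_y$ cover $Y$, we get
$w(Y)\sigma(Y)^{p-1}\lesssim1$. This handles the balls of $Y$ of radius
greater than $1$, and the hypothesis handles the others. So $w\in A_p(Y)$
uniformly in $z$.

The quoted result gives $w\in\Aloc{q_0}$, and H\"older's inequality gives
$w\in\Aloc q$ for $q\ge q_0$. Since $\Mz f\le M_Yf$ on $B_z$, it also gives
$\int_{B_z}(\Mz f)^pw\,d\mu\lesssim\int_{B(z,3)}|f|^pw\,d\mu$. Sum over $z$
in a maximal $1$-separated subset of $\Hn$. The balls $B_z$ cover $\Hn$, and
the balls $B(z,3)$ have bounded overlap.
\end{proof}

\section{Shadow slices and sufficiency}\label{sec:slices}

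Two properties of the slices are needed. They are variants of
\cite[Lemmas~3.5 and~3.2(d)]{Ran26}.

\begin{lemma}\label{lem:slices}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item Given $x,y\in\Hn$, there is a unit ball such that, for each of its
 points $z$, we have $x\in\Omega_z(j)$ and $y\in\Omega_z(m)$ for some
 $j,m\in\Zp$ with $j+m\le d(x,y)+4$.
\item $|\{z:\ y\in\Omega_z(m)\}|\lesssim1$ for all $y\in\Hn$ and $m\in\Zp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t:=(x|y)$ and $z\in B(\gamma_x(t),1)$, so that $t-1<|z|<t+1$. For
$\xi\in\{x,y\}$ put $i_\xi:=\lceil|\xi|-|z|\rceil$. As $|\xi|\ge t$, we have
$i_\xi\in\Zp$. By Lemma~\ref{lem:geom}(b),
\[
 d(z,\xi)\le2+(|\xi|-t)\le|\xi|-|z|+3\le i_\xi+s_0 ,
\]
so $\xi\in\Omega_z(i_\xi)$. Moreover $i_\xi\le|\xi|-t+2$, whence
$i_x+i_y\le d(x,y)+4$.

(b) Let $y\in\Omega_z(m)$ and $t:=(y|z)$. Both $|y|-|z|$ and $d(z,y)$ lie in
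$[m-1,m+s_0]$. Half their sum is $|y|-t$ and half their difference is
$|z|-t$, so
\[
 m-1\le|y|-t\le m+s_0,\qquad d(z,\gamma_z(t))=|z|-t\le s_0 .
\]
By Lemma~\ref{lem:geom}(b), $z$ lies within $s_0+1$ of a subsegment of
$[o,y]$ which has length at most $s_0+1$ and depends only on $y$ and $m$.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $0<\eps\le p/2$, $w\in\Ab_{p,\eps}$ and $a:=h\eps/(2p)$. Then
\eqref{eq:quant} holds, and
\begin{equation}\label{eq:decay}
 \|A_rf\|_{L^p(w)}\le C(n,p)\,\eps^{-2}\,[w]_{\Ab_{p,\eps}}^{1/p}\,
 e^{-ar}\,\|f\|_{L^p(w)},\qquad r\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
The slices, and hence $[w]_{\Ab_{p,\eps}}$, increase with $s_0$, so we may
take $s_0=6$. Let $f,g\ge0$ and
\[
 Tf(x):=\int_{\Hn}e^{-(h-a)d(x,y)}f(y)\,d\mu(y).
\]
Since $0<a\le h/4$, \eqref{eq:vol} gives $A_rf\lesssim e^{-ar}Tf$ for
$r\ge1$, and so $\Minf f\lesssim Tf$. It therefore suffices to bound $T$. By
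Lemma~\ref{lem:slices}(a),
\[
 e^{-(h-a)d(x,y)}\lesssim\sum_{j,m\ge0}e^{-(h-a)(j+m)}
 \int_{\Hn}\chi_{\Omega_z(j)}(x)\,\chi_{\Omega_z(m)}(y)\,d\mu(z),
\]
and hence
\[
 \int_{\Hn} g\,Tf\,d\mu\lesssim\sum_{j,m\ge0}e^{-(h-a)(j+m)}
 \int_{\Hn}\Bigl(\int_{\Omega_z(j)}g\,d\mu\Bigr)
 \Bigl(\int_{\Omega_z(m)}f\,d\mu\Bigr)d\mu(z).
\]
By H\"older's inequality on each slice, the product of the two inner
integrals is at most
\[
 [w]_{\Ab_{p,\eps}}^{1/p}\,e^{(h-2a)(j+m)}
 \Bigl(\int_{\Omega_z(j)}g^{p'}\sigma\,d\mu\Bigr)^{1/p'}
 \Bigl(\int_{\Omega_z(m)}f^pw\,d\mu\Bigr)^{1/p}.
\]
H\"older's inequality in $z$, Tonelli's theorem and
Lemma~\ref{lem:slices}(b) now give
\[
 \int_{\Hn} g\,Tf\,d\mu\lesssim[w]_{\Ab_{p,\eps}}^{1/p}\,
 \|g\|_{L^{p'}(\sigma)}\|f\|_{L^p(w)}\sum_{j,m\ge0}e^{-a(j+m)} .
\]
The sum equals $(1-e^{-a})^{-2}\lesssim\eps^{-2}$, and we conclude by
duality.
\end{proof}

\section{Necessity: proof of Theorem~\ref{thmA}}\label{sec:proof}

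\subsection{The testing condition}
We work with the following hypothesis, in which $K<\infty$:
\begin{equation}\label{eq:test}
 \sigma\in L^1_{\mathrm{loc}}\quad\text{and}\quad
 \int_{\Hn}\bigl(\Minf(\sigma\chi_B)\bigr)^pw\,d\mu\le K\sigma(B)
 \quad\text{for all balls }B .
\end{equation}
The next lemma is Muckenhoupt's standard argument \cite{Muc72}.

\begin{lemma}\label{lem:test}
Condition \textup{(i)} implies \textup{(iv)}, and \textup{(iv)} implies
\eqref{eq:test} and $w\in\Aloc p$. The boundedness of $\Minf$ on $L^p(w)$
also implies \eqref{eq:test}.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $r$, and let $\tau$ be $\sigma$ or $\sigma_N$,
with $\tau(B)<\infty$. Since $\tau^{p-1}w\le1$, we have
$\|\tau\chi_B\|_{L^p(w)}^p\le\tau(B)$, so (i) implies (iv). On $B$ we have
$A_{2r}(\tau\chi_B)=\tau(B)/|B(o,2r)|$. Therefore
$\|A_{2r}(\tau\chi_B)\|^p_{L^p(w)}\le K\tau(B)$ implies
\[
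 w(B)\,\tau(B)^{p-1}\le K\,|B(o,2r)|^p .
\]
Assume (iv), or that $\Minf$ is bounded. If $r>1$ and $\sigma(B)=\infty$,
this inequality holds for every $\tau=\sigma_N$, which is absurd as
$N\to\infty$. So $\sigma\in L^1_{\mathrm{loc}}$, and \eqref{eq:test} follows.
Under (iv), the inequality with $\tau=\sigma$ and $r\le1$ gives
$w\in\Aloc p$.
\end{proof}

\subsection{Concentric balls}
The following proposition is the main step.

\begin{proposition}\label{prop:nec}
Condition \eqref{eq:test} implies the two-ball condition \eqref{eq:twoball}.
In particular, it implies $w\in\Ab_p$.
\end{proposition}

\begin{proof}
Fix $z$. For $k\in\N$ put $S_k:=B(z,k)\setminus B(z,k-1)$,
$\Sigma_k:=\sigma(B(z,k))$ and
\[
 u_k:=e^{-hpk}\,w(B(z,k)),\qquad v_k:=e^{hpk}\,\Sigma_k^{1-p},\qquad
 U_j:=\sum_{k\ge j}u_k,\qquad V_m:=\sum_{k=1}^mv_k .
\]
We claim that, for some $C_1\ge2$ with $C_1\lesssim1+K$,
\begin{equation}\label{eq:claim}
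 U_1\le C_1v_1,\qquad U_j\le C_1u_j,\qquad V_m\le C_1v_m
 \qquad(j,m\in\N).
\end{equation}
Granting this, let $\theta:=1-1/C_1$. Then $U_{j+1}=U_j-u_j\le\theta U_j$ and
$V_m=V_{m+1}-v_{m+1}\le\theta V_{m+1}$, so
\[
 u_j\le U_j\le\theta^{j-1}U_1\le C_1\theta^{j-1}V_1
 \le C_1\theta^{j+m-2}V_m\le C_1^2\,\theta^{j+m-2}\,v_m .
\]
This is \eqref{eq:twoball} with $e^{-h\eps}=\theta$. It remains to prove
\eqref{eq:claim}.

\smallskip
\emph{The bounds for $U_j$.} By \eqref{eq:lower},
$\Minf(\sigma\chi_{B_y})(x)\gtrsim e^{-hd(x,y)}\sigma(B_y)$. So
\eqref{eq:test} and \eqref{eq:holder} give, for every $y\in\Hn$,
\begin{equation}\label{eq:unit}
 \int_{\Hn}e^{-hp\,d(x,y)}w(x)\,d\mu(x)\lesssim K\sigma(B_y)^{1-p}
 \lesssim Kw(B_y).
\end{equation}
Summing a geometric series under the integral sign, we have
\begin{equation}\label{eq:Uj}
 U_j\lesssim\int_{\Hn}e^{-hp\max\{j,\,d(z,x)\}}w(x)\,d\mu(x)
 =u_j+\int_{d(z,x)\ge j}e^{-hp\,d(z,x)}w(x)\,d\mu(x).
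\end{equation}
The first integral in \eqref{eq:Uj} and \eqref{eq:unit} with $y=z$ give
$U_1\lesssim Kv_1\lesssim Ku_1$. Now let $j\ge2$. If $d(z,x)\ge j$, then
Lemma~\ref{lem:geom}(a) with $k=j-1$ shows that
\[
 e^{-hp\,d(z,x)}\lesssim e^{-hpj}\int_{S_{j-1}}e^{-hp\,d(x,y)}\,d\mu(y).
\]
Insert this in the last integral of \eqref{eq:Uj} and apply \eqref{eq:unit}.
Since $B_y\subset B(z,j)$ for $y\in S_{j-1}$, Tonelli's theorem yields
\[
 U_j\lesssim u_j+Ke^{-hpj}\int_{S_{j-1}}w(B_y)\,d\mu(y)\lesssim(1+K)\,u_j .
\]

\smallskip
\emph{The bound for $V_m$.} Let $f:=\sigma\chi_{B(z,m)}$ and
$I_k:=\int_{S_k}(\Minf f)^pw\,d\mu$. The shells are disjoint, so
$\sum_kI_k\le K\Sigma_m$ by \eqref{eq:test}. Let $1\le k\le m$. By
Lemma~\ref{lem:geom}(a), each $x\in B(z,m)\setminus B(z,k)$ belongs to
$B(y,m-k+1)$ for all $y$ in some ball of radius $\frac12$ contained in $S_k$.
Tonelli's theorem, \eqref{eq:lower} and H\"older's inequality therefore give
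\[
 \Sigma_m-\Sigma_k\lesssim\int_{S_k}\int_{B(y,m-k+1)}f\,d\mu\,d\mu(y)
 \lesssim e^{h(m-k)}\int_{S_k}\Minf f\,d\mu
 \le e^{h(m-k)}\,I_k^{1/p}\,\Sigma_k^{1/p'} .
\]
Add the trivial bound $\Sigma_k\le\Sigma_m^{1/p}\Sigma_k^{1/p'}$ and take
$p$th powers. The result is
$\Sigma_m^p\lesssim\Sigma_k^{p-1}\bigl(\Sigma_m+e^{hp(m-k)}I_k\bigr)$, that
is,
\[
 \frac{v_k}{v_m}=e^{-hp(m-k)}\Bigl(\frac{\Sigma_m}{\Sigma_k}\Bigr)^{p-1}
 \lesssim e^{-hp(m-k)}+\frac{I_k}{\Sigma_m}.
\]
Summing over $1\le k\le m$ gives $V_m\lesssim(1+K)v_m$.
\end{proof}

\subsection{The two-set condition}\label{subsec:twoset}
\begin{proposition}\label{prop:twoset}
Condition \textup{(v)} implies that $w\in\Aloc q\cap\Ab_q$ for some
$q\in(1,p)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local} we can choose $q\in(1,p)$ with $q>p\beta$ and
$w\in\Aloc q$. Let $\sigma^{(q)}:=w^{-1/(q-1)}$. Fix $z\in\Hn$ and
$j,m\in\N$, and put $F:=B(z,j)$ and $r:=j+m+1$. If $E\subset B(z,m+1)$, then
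$A_r\chi_E\gtrsim e^{-hr}|E|$ on $F$, so \eqref{eq:twoset} gives
\begin{equation}\label{eq:EF}
 |E|^p\,w(F)\lesssim e^{hp\beta r}\,w(E).
\end{equation}
Let $y_1,\dots,y_N$ be a maximal $1$-separated subset of $B(z,m)$, numbered
so that $w(B_{y_k})$ is nondecreasing in $k$. The set
$E:=B_{y_1}\cup\dots\cup B_{y_k}$ has $|E|\gtrsim k$ and
$w(E)\le k\,w(B_{y_k})$. By the $\Aloc q$ condition and \eqref{eq:EF},
\[
 \sigma^{(q)}(B_{y_k})^{q-1}\lesssim\frac1{w(B_{y_k})}
 \lesssim\frac{e^{hp\beta r}}{w(F)}\,k^{-(p-1)} .
\]
The balls $B_{y_k}$ cover $B(z,m)$, and $\sum_kk^{-(p-1)/(q-1)}$ converges
because $q<p$. Hence
\[
 w(B(z,j))\,\sigma^{(q)}(B(z,m))^{q-1}\lesssim e^{hp\beta(j+m)} .
\]
This is \eqref{eq:twoball} for the exponent $q$, with $\eps=q-p\beta>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{subsec:end}
The classes $\Ab_{p,\eps}$ grow as $\eps$ decreases, so
Proposition~\ref{prop:suff} applies to every $w\in\Ab_p$. It gives
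\eqref{eq:quant} and the boundedness of $\Minf$. Conversely, if $\Minf$ is
bounded, then $w\in\Ab_p$ by Lemma~\ref{lem:test} and
Proposition~\ref{prop:nec}.

\smallskip
\emph{Equivalence of \textup{(i)--(iv)}.} Lemma~\ref{lem:test} and
Proposition~\ref{prop:nec} give (i)$\Rightarrow$(iv)$\Rightarrow$(ii). The
estimates \eqref{eq:decay} and \eqref{eq:annuli} give
(ii)$\Rightarrow$(iii). Since $M=\max\{\Mz,\Minf\}$, Lemma~\ref{lem:local}
and \eqref{eq:annuli} give (iii)$\Rightarrow$(i).

\smallskip
\emph{Condition \textup{(v)} and openness.} Under (ii), H\"older's inequality
and \eqref{eq:decay} give \eqref{eq:twoset} with $\beta=1-a/h$. Under (v),
Proposition~\ref{prop:twoset} shows that (ii) holds for some exponent $q<p$.
By the equivalence just proved, $M$ is bounded on $L^q(w)$. It is also
bounded on $L^\infty$, so by Marcinkiewicz interpolation it is bounded on
$L^s(w)$ for all $s\ge q$. This proves (v)$\Rightarrow$(i), and openness with
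$\eta_0=p-q$.

\smallskip
\emph{Optimality of $1/p$.} We use the example of
\cite[Proposition~5.10]{Ran26}. Let $\omega(x):=e^{h(p-2)|x|/2}$. On
$\Omega_z(i)$ we have $\omega\simeq e^{h(p-2)(|z|+i)/2}$, and
$|\Omega_z(i)|\lesssim e^{hi}$. Thus
\[
 \omega(\Omega_z(j))\Bigl(\int_{\Omega_z(m)}\omega^{-1/(p-1)}\,d\mu\Bigr)^{p-1}
 \lesssim e^{h(p-2)(j-m)/2}\,e^{hj}\,e^{h(p-1)m}=e^{hp(j+m)/2},
\]
and $\omega\in\Ab_{p,\eps}$ for every $\eps\le p/2$. For $0<\delta<1$ let
$\omega_\delta$ equal $\delta\omega$ on $B_o$ and $\omega$ elsewhere. From
$\delta\omega\le\omega_\delta\le\omega$ we get
$[\omega_\delta]_{\Ab_{p,\eps}}\lesssim\delta^{-1}$. On the other hand,
$\|\chi_{B_o}\|^p_{L^p(\omega_\delta)}\simeq\delta$, while
$\Minf\chi_{B_o}\gtrsim1$ on $B(o,2)\setminus B_o$. Together with
\eqref{eq:quant}, this gives, for fixed $\eps$,
\[
 \delta^{-1/p}\lesssim\|\Minf\|_{L^p(\omega_\delta)\to L^p(\omega_\delta)}
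 \lesssim[\omega_\delta]_{\Ab_{p,\eps}}^{1/p}\lesssim\delta^{-1/p}.
\]
Letting $\delta\to0$ shows that the exponent cannot be lowered. \qed

\section{Concluding remarks}\label{sec:remarks}

(1) \emph{A condition without a base point.} We have shown that $w\in\Ab_p$
implies the boundedness of $\Minf$, that this implies \eqref{eq:twoball}, and
that \eqref{eq:twoball} implies $w\in\Ab_p$. So the two-ball condition is
itself a characterisation, and it mentions neither $o$ nor $s_0$. The proof
of Proposition~\ref{prop:nec} gives it with $\eps\simeq(1+K)^{-1}$ and
$C\lesssim(1+K)^2$.

(2) \emph{Other spaces.} Proposition~\ref{prop:nec} uses only geodesics and
the volume estimate \eqref{eq:vol}. Hyperbolicity enters the proof only
through Lemma~\ref{lem:geom}(b), in Lemma~\ref{lem:slices}. If the bound $1$
in Lemma~\ref{lem:geom}(b) is replaced by a constant $D$, then
Lemma~\ref{lem:slices} holds with the same proof for $s_0\ge D+2$.
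Damek--Ricci spaces are Gromov hyperbolic \cite{Kni12}, so they have such a
constant $D$, and they satisfy \eqref{eq:vol} with $h$ the homogeneous
dimension \cite{ADY96}. Hence Theorem~\ref{thmA} holds on these spaces for
any fixed $s_0\ge D+2$, with constants depending on the space. This extension
was proposed in \cite[\S10]{Ran26}.

\end{document}
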